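# A short proof of the Futorny–Hartwig theorem on multiparameter twisted Weyl algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futorny and Hartwig parametrized those simple quotients of a multiparameter twisted Weyl algebra in which the generators are regular. We give a short, self-contained proof of all three parts of their theorem, using only linear algebra in a quantum torus and one commutator identity. The proof also shows that every ideal is generated by its intersection with the center, and that the generators are regular in every nonzero quotient.

## 1. Introduction

Throughout, $\Bbbk$ is an arbitrary field and ideals are two-sided. An element is *regular* if it is neither a left nor a right zero divisor.

### The algebras

Let $S$ be a commutative $\Bbbk$-algebra with commuting automorphisms $\sigma_1,\dots,\sigma_n$ and elements $t_1,\dots,t_n$. Let $\mu_{ij}\in\Bbbk^\times$ for $i\ne j$. Let $C$ be the $\Bbbk$-algebra generated by $S$ and $x_1,y_1,\dots,x_n,y_n$ subject to

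$$
\begin{gathered}
x_if=\sigma_i(f)x_i,\qquad y_if=\sigma_i^{-1}(f)y_i\qquad(f\in S),\\
y_ix_i=t_i,\qquad x_iy_i=\sigma_i(t_i),\qquad x_iy_j=\mu_{ij}y_jx_i\quad(i\neq j).
\end{gathered}\tag{1}
$$

It is $\mathbb Z^n$-graded by $\deg S=0$, $\deg x_i=e_i$ and $\deg y_i=-e_i$. Let $\mathcal I$ be the largest graded ideal of $C$ whose degree-zero part is zero. The *twisted generalized Weyl algebra* of these data [MT] is $\mathcal A_\mu(S,\sigma,t)=C/\mathcal I$.

Now fix a nonzero integer $k$ and $n\times n$ matrices $r$, $s$, $\Lambda=(\lambda_{ij})$ with entries in $\Bbbk^\times$. Assume that

- $\lambda_{ii}=1$ and $\lambda_{ij}\lambda_{ji}=1$;
- $r_{ij}^k=s_{ij}^k$ for $i\ne j$;
- no $q_i:=(r_{ii}/s_{ii})^k$ is a root of unity.

The *multiparameter twisted Weyl algebra* of [FH] is $A=A_n^k(r,s,\Lambda)=\mathcal A_\mu(R,\sigma,t)$, where $R=\Bbbk[u_1^{\pm1},\dots,u_n^{\pm1},v_1^{\pm1},\dots,v_n^{\pm1}]$ and

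$$
\sigma_i(u_j)=r_{ij}^{-1}u_j,\qquad \sigma_i(v_j)=s_{ij}^{-1}v_j,\qquad
t_i=\frac{(r_{ii}u_i)^k-(s_{ii}v_i)^k}{r_{ii}^k-s_{ii}^k},\qquad \mu_{ij}=r_{ji}^{-k}\lambda_{ji}.
$$

For $d\in\mathbb Z^{2n}$ write $u^d=u_1^{d_1}\cdots u_n^{d_n}v_1^{d_{n+1}}\cdots v_n^{d_{2n}}$. Let $Z=R^{\mathbb Z^n}$ be the subring fixed by all the $\sigma_i$, and let $G=\{d: u^d\in Z\}$. The $\sigma_i$ act diagonally, so $Z=\bigoplus_{d\in G}\Bbbk u^d$.

### Previous results

The following is Theorem A (also Theorem 5.8) of [FH]. As in that paper, quotients are distinguished by their kernels.

**Theorem A (Futorny–Hartwig).**

(a) *The map $\mathfrak n\mapsto A/\langle\mathfrak n\rangle$ is a bijection from the maximal ideals of $Z$ to the simple quotients of $A$ in which all $x_i,y_i$ are regular.*

(b) *For each maximal ideal $\mathfrak n$ of $Z$, we have $A/\langle\mathfrak n\rangle\cong\mathcal A_\mu(R/\mathfrak nR,\bar\sigma,\bar t)$, where bars denote the induced data.*

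(c) *These quotients are all domains if and only if $\mathbb Z^{2n}/G$ is torsion-free.*

The proof in [FH] is the only proof of the full theorem that I know. It relies on the general consistency and quotient theorems of [FH2] and on the simplicity criterion of Hartwig and Öinert [HÖ].

Some special cases came earlier. Jordan [J2] proved that his localization of the quantized Weyl algebra is simple. Benkart [B] proved simplicity for a family with generic parameters, using Jordan's rank-one criterion [J1]. Later, Jordan and Wells [JW] gave simplicity criteria for ambiskew polynomial rings. Gaddis, Rosso and Won [GRW] gave one for higher rank Bell–Rogalski algebras, a class that contains $A$.

### What is new

We prove the following directly from the definitions.

**Theorem 1.** *The ring $R$ embeds in $A$, and $Z$ is the center of $A$. Moreover:*

(i) *The maps $\mathfrak a\mapsto\mathfrak aA$ and $I\mapsto I\cap Z$ are mutually inverse bijections between the ideals of $Z$ and the ideals of $A$.*

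(ii) *For every proper ideal $\mathfrak a$ of $Z$, all $x_i,y_i$ are regular in $A/\mathfrak aA$, and $A/\mathfrak aA\cong\mathcal A_\mu(R/\mathfrak aR,\bar\sigma,\bar t)$ as graded algebras.*

(iii) *The ring $A/\mathfrak nA$ is a domain for every maximal ideal $\mathfrak n$ of $Z$ if and only if $\mathbb Z^{2n}/G$ is torsion-free.*

The bijections in (i) preserve inclusion, so they match maximal ideals with maximal ideals. Hence Theorem 1 contains Theorem A. It also shows that the regularity condition in (a) can be deleted, and it extends (a) and (b) to arbitrary ideals. I have not found these extensions in the literature.

The techniques have precedents:

- Embedding a twisted generalized Weyl algebra in a crossed product or skew Laurent ring appears in [FH2] and [GRW].
- Lemma 2 is a standard fact about quantum tori [MP, GL].
- Inverting a generator, clearing denominators and lowering its power by skew commutators is Jordan's method for proving simplicity. See [J2] and especially [JW, Lemmas 3.1 and 3.2].

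The simplification here is to apply this last method to an arbitrary *central element* of an ideal, in place of the element $1$. This determines all ideals at once, before any quotient is formed. No result from the cited papers is used below.

## 2. A model inside a quantum torus

Let $T=\bigoplus_{g\in\mathbb Z^n}RY^g$, where $Y^g=Y_1^{g_1}\cdots Y_n^{g_n}$, be the iterated skew Laurent ring with

$$
Y_if=\sigma_i^{-1}(f)Y_i\quad(f\in R),\qquad Y_iY_j=\lambda_{ij}Y_jY_i .
$$

Grade $T$ by giving $RY^g$ degree $-g$. A *monomial* is a nonzero scalar multiple of a basis element $u^dY^g$. Monomials are units, and any two of them commute up to a nonzero scalar.

Put $X_i=Y_i^{-1}t_i$, and let $B$ be the graded subalgebra of $T$ generated by $R$ and all $X_i,Y_i$. We work with $B$, and show in Section 4 that it is $A$.

The elements $X_i,Y_i$ satisfy (1). The first four relations are immediate. For $i\ne j$, the condition $r_{ji}^k=s_{ji}^k$ gives $Y_jt_i=r_{ji}^kt_iY_j$, so

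$$
X_iY_j=r_{ji}^{-k}Y_i^{-1}Y_jt_i=r_{ji}^{-k}\lambda_{ji}Y_jY_i^{-1}t_i=\mu_{ij}Y_jX_i .
$$

Also, each of $Y_i,t_i$ commutes up to a nonzero scalar with each of $Y_j,t_j$. So $X_i$ and $X_j$ commute up to a nonzero scalar.

We can therefore sort any word in the $X_i,Y_i$ by index, and then remove adjacent pairs $X_iY_i$ and $Y_iX_i$, which lie in $R$. This shows that the degree-$g$ part of $B$ is

$$
B_g=RW_g,\tag{2}
$$

where $W_g$ is the ordered product whose $i$-th factor is $X_i^{g_i}$ if $g_i\ge0$ and $Y_i^{-g_i}$ otherwise.

Finally, define the monomials $h_i=q_iu_i^kv_i^{-k}$ and $m_i=(q_i-1)^{-1}Y_i^{-1}v_i^k$. We have $t_i=(q_iu_i^k-v_i^k)/(q_i-1)$ and $Y_jh_i=(r_{ji}/s_{ji})^kh_iY_j$. These give the two identities that drive the proof:

$$
X_i=m_i(h_i-1),\qquad Y^gh_i=q_i^{g_i}h_iY^g.\tag{3}
$$

## 3. The ideals

**Lemma 2.** *The center of $T$ is $Z$. Every ideal $K$ of $T$ equals $(K\cap Z)T$, and $\mathfrak aT\cap Z=\mathfrak a$ for every ideal $\mathfrak a$ of $Z$.*

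*Proof.* By (3), a monomial $u^dY^g$ that commutes with every $h_i$ has $g=0$. So the central monomials are exactly those in $Z$.

The conjugations by the $u_i,v_i,Y_i$ are linear operators on $T$, all diagonal in the monomial basis. Two monomials lie in the same joint eigenspace exactly when their ratio is central. Hence the joint eigenspace decomposition has the form $T=\bigoplus_m Zm$, for a set of monomials $m$ that includes $1$. It follows that the center is $Z$ and that $\mathfrak aT\cap Z=\mathfrak a$.

An ideal $K$ is stable under conjugation, so it is the sum of the spaces $K\cap Zm=(K\cap Z)m$. ∎

**Lemma 3.** *For every ideal $\mathfrak a$ of $Z$, the $X_i$ and $Y_i$ are regular in $T/\mathfrak aT$, and $B\cap\mathfrak aT=\mathfrak aB$.*

*Proof.* Since $Y_i$ and $m_i$ are units, for the first claim it suffices to show that $h_i-1$ is regular. Suppose that $h_if=f$ or $fh_i=f$, with $0\ne f\in T/\mathfrak aT$. Decompose $f$ into eigenvectors for the diagonalizable operator $p\mapsto Y_ipY_i^{-1}$. Let $E\subset\Bbbk^\times$ be the finite nonempty set of eigenvalues that occur. By (3), multiplying an eigenvector on either side by the unit $h_i$ multiplies its eigenvalue by $q_i$. Thus $q_iE=E$, which is impossible because $q_i$ is not a root of unity.

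The ideal $\mathfrak aT$ is graded, with degree-zero part $\mathfrak aR$. By (2), $B\cap\mathfrak aT$ is therefore spanned by elements $fW_g\in\mathfrak aT$ with $f\in R$. Since $W_g$ is regular modulo $\mathfrak aT$, each such $f$ lies in $R\cap\mathfrak aT=\mathfrak aR$. So $B\cap\mathfrak aT\subseteq\mathfrak aB$, and the reverse inclusion is clear. ∎

**Lemma 4.** *If an ideal $L$ of $B$ contains $Y^g$ for some $g\in\mathbb Z_{\ge0}^n$, then $L=B$.*

*Proof.* We use induction on $g_1+\dots+g_n$, the case $g=0$ being clear. Suppose $g_i>0$, and write $Y^gm_i=c\,m_iY^g$ with $c\in\Bbbk^\times$. By (3), $L$ contains

$$
Y^gX_i-cX_iY^g=c\,(q_i^{g_i}-1)\,m_ih_iY^g .
$$

Since $q_i^{g_i}\ne1$, the right side is a unit of $R$ times $Y^{g-e_i}$. Hence $Y^{g-e_i}\in L$. ∎

**Proposition 5.** *The maps $\mathfrak a\mapsto\mathfrak aB$ and $I\mapsto I\cap Z$ are mutually inverse bijections between the ideals of $Z$ and the ideals of $B$.*

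*Proof.* Lemma 2 gives $\mathfrak aB\cap Z=\mathfrak a$ for every ideal $\mathfrak a$ of $Z$.

Conversely, let $I$ be an ideal of $B$, and put $\mathfrak a=TIT\cap Z$. Take $z\in\mathfrak a$ and write it as a finite sum $z=\sum_l p_la_lp_l'$ with $a_l\in I$ and $p_l,p_l'\in T$. Choose $g\in\mathbb Z_{\ge0}^n$ so large that all $Y^gp_l$ and $p_l'Y^g$ lie in $B$. Since $z$ is central,

$$
z\,Y^gY^g=Y^gzY^g\in I .
$$

Again since $z$ is central, $L=\{b\in B: zb\in I\}$ is an ideal of $B$. It contains $Y^{2g}$, so it contains $1$ by Lemma 4. Thus $z\in I$, and so $\mathfrak a=I\cap Z$. Lemmas 2 and 3 now give

$$
I\subseteq B\cap TIT=B\cap\mathfrak aT=\mathfrak aB\subseteq I.\qquad∎
$$

## 4. Proof of Theorem 1

### Parts (i) and (ii)

Let $\mathfrak a$ be a proper ideal of $Z$. Put $S=R/\mathfrak aR$, and form $C$ and $\mathcal I$ from $(S,\bar\sigma,\bar t)$ as in Section 1. The graded algebra $B/\mathfrak aB$ has degree-zero part $S$, and its generators satisfy (1). So there is a graded surjection

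$$
\varphi:C\to B/\mathfrak aB,\qquad x_i\mapsto X_i,\quad y_i\mapsto Y_i,
$$

such that the composite $S\to C_0\to S$ is the identity. We show that $\ker\varphi=\mathcal I$.

First, $S\to C_0$ is onto. Indeed, $C_0$ is spanned over $S$ by words of degree zero. A nonempty such word contains both $x_i$ and $y_i$ for some $i$. By interchanging adjacent $x$'s and $y$'s, try to move all the $x$'s to the right end, and then all of them to the left end. Interchanges of letters with different indices only introduce scalars, and they never change the relative order of an $x_i$ and a $y_i$. So at some point we meet an adjacent pair $x_jy_j$ or $y_jx_j$. Replace the first such pair by an element of $S$, move that element to the left, and use induction on the length.

It follows that $\varphi$ is injective on $C_0$, so $\ker\varphi\subseteq\mathcal I$. On the other hand, $\varphi(\mathcal I)$ is a graded ideal of $B/\mathfrak aB$ whose degree-zero part is zero. By Proposition 5, every ideal of $B/\mathfrak aB$ is generated in degree zero, so $\varphi(\mathcal I)=0$. Therefore

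$$
\mathcal A_\mu(R/\mathfrak aR,\bar\sigma,\bar t)\cong B/\mathfrak aB.\tag{4}
$$

Taking $\mathfrak a=0$ identifies $A$ with $B$. In particular $R$ embeds in $A$. An element central in $A$ commutes with $R$ and all $Y_i^{\pm1}$, so the center of $A$ is $Z$ by Lemma 2.

Part (i) is now Proposition 5. Lemma 3 gives the second inclusion in

$$
R/\mathfrak aR\ \subseteq\ A/\mathfrak aA\ \subseteq\ T/\mathfrak aT,\tag{5}
$$

and shows that the generators are regular in the largest of these rings. Together with (4), this proves (ii).

### Part (iii)

Suppose $\mathbb Z^{2n}/G$ is torsion-free. It is then free, so $\mathbb Z^{2n}=G\oplus G'$ for some subgroup $G'$. Thus $T$ is a free $Z$-module on the elements $u^dY^g$ with $(d,g)\in G'\times\mathbb Z^n$. For a maximal ideal $\mathfrak n$ of $Z$, these elements give a basis of $T/\mathfrak nT$ over the central field $Z/\mathfrak n$. They multiply by adding exponents, up to nonzero scalars. Order the lattice $G'\times\mathbb Z^n$ lexicographically with respect to some basis. Comparing leading terms shows that $T/\mathfrak nT$ is a domain. By (5), so is $A/\mathfrak nA$.

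Conversely, suppose $\mathbb Z^{2n}/G$ has an element $\gamma$ of finite order $N>1$. Let $\mathfrak n=(u^d-1:d\in G)$. This is the augmentation ideal of the group algebra $Z=\Bbbk[G]$, so it is maximal. Then $R/\mathfrak nR=\Bbbk[\mathbb Z^{2n}/G]$, and in this group algebra

$$
(1-\gamma)(1+\gamma+\dots+\gamma^{N-1})=0
$$

with both factors nonzero. By (5), $A/\mathfrak nA$ is not a domain. ∎

## 5. Comparison with the earlier proof

The table lists the inputs to the proof in [FH] and what replaces them here. Numbering follows the arXiv version of [FH] and its citations.

| Task | Inputs in [FH] | Here |
|---|---|---|
| Embedding of $R$, and normal form | Consistency theorem [FH2, 6.2]; presentation theorem [FH, 4.1], based on Serre-type relations [H] | The substitution $X_i=Y_i^{-1}t_i$, and (4) with $\mathfrak a=0$ |
| Identifying the quotients | Quotient theorem and consistency of quotients [FH2, 4.1 and 6.4] | The same isomorphism (4) |
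| Simplicity, and completeness of the list | Ideal intersection theorem, maximal commutativity and simplicity criterion [HÖ, 3.6, 5.2 and 7.18]; [FH, 5.2–5.5] | Lemmas 2–4 and Proposition 5 |
| Regularity | [FH, 5.6 and 5.7]; the proof of [FH2, 5.2(a)] | Lemma 3 |
| Domains | A domain criterion for twisted generalized Weyl algebras, based on [H] | The inclusions (5) |

The present proof needs no simplicity criterion, no Noetherian or Ore theory, and no general structure theory of twisted generalized Weyl algebras.
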